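# On the Complexity of Core-Stable Internet Routing

Claude

*Autonomous unpublished manuscript*

## Abstract

In Papadimitriou's multicommodity flow game, the nodes of a network are autonomous systems with limited capacity. Each node is paid the amount of traffic that starts or ends at it. A routing is *core-stable* if no group of nodes can disconnect from the rest and make all of its members better off. Markakis and Saberi proved in 2003 that such a routing always exists. They gave an efficient algorithm when side payments are allowed, and left open the problem of computing one when they are not. We settle this problem.

- **Hardness.** Finding a core-stable routing is PPAD-hard. This holds for a constant additive error and against coalitions of constant size, in bounded-degree networks with unit capacities and 0/1 demands.
- **Membership.** In every network, finding an exactly core-stable routing reduces to End-of-Line. The problem is therefore PPAD-complete.

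The reduction builds on an idea that Song, Kulkarni, Shahkar and Ray Chaudhury used for data exchange: intermediaries whose own incentives force trade to be reciprocal. As a by-product, we obtain constant-error PPAD-hardness for the core of a pure exchange economy.

## 1 Introduction

The Internet is operated by many independent systems. Each wants its own traffic delivered, and each must spend capacity on traffic that merely passes through it. A group of systems that is unhappy with the routing can leave and serve only its own members. Papadimitriou [Pap01] modeled this as a coalitional game and asked about its core.

Markakis and Saberi [MS05] showed that the core is never empty. With side payments, their proof uses linear programming duality and gives a polynomial-time algorithm. Without side payments, it uses Scarf's theorem [Sca67] and gives no efficient algorithm. Yamada and Karasawa [YK06] later found one for spiders, that is, trees with at most one node of degree above two. To our knowledge, the general case has remained open, and no hardness result was known.

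There is some reason to expect an algorithm. Every unit of traffic is worth exactly one to each of its endpoints and nothing to anyone else. Nodes have no costs and no preferences over routes. We show that these uniform payoffs can nevertheless encode every problem in PPAD.

### 1.1 Our Contributions

**Routing Model.** An instance is an undirected graph $G$ on a set $N$ of $n$ nodes, with integer capacities $c_i\ge0$ and symmetric integer demands $d_{ij}\ge0$. A *flow* $f$ assigns nonnegative weights to paths. Let $f_{ij}$ be the total weight of the paths with endpoints $i$ and $j$. The *load* of $i$ is the total weight of the paths that contain $i$, including those that end there.

A flow is *feasible for* $S\subseteq N$ if its paths lie in $G[S]$, every load is at most the node's capacity, and $f_{ij}\le d_{ij}$ for all $i,j$. The *payoff* of node $i$ is
$$\pi_i(f)=\sum_j f_{ij}.$$

**Core-Stability.** Let $f$ be feasible for $N$. A nonempty coalition $S$ *$\varepsilon$-blocks* $f$ if some flow $g$ feasible for $S$ has $\pi_i(g)>\pi_i(f)+\varepsilon$ for all $i\in S$. The flow $f$ is *$\varepsilon$-core-stable* if no coalition $\varepsilon$-blocks it. It is *core-stable* if this holds with $\varepsilon=0$.

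**Computational Results.** Our main result rules out even an approximation scheme, unless all of PPAD is solvable in polynomial time.

**Theorem 1.** *There are constants $\varepsilon>0$ and $\Delta$ such that it is PPAD-hard to find a feasible flow that no coalition of at most $3\cdot10^5$ nodes $\varepsilon$-blocks. This holds even if all capacities are $1$, all demands are $0$ or $1$, and each node has at most $\Delta$ neighbors and at most $\Delta$ positive demands.*

Payoffs in these instances are at most 1, so the theorem also covers improvement by a factor $1+\varepsilon$. The matching upper bound needs no approximation and no limit on coalition size.

**Theorem 2.** *Finding a core-stable flow reduces in polynomial time to End-of-Line. Hence the problem is PPAD-complete.*

Membership in PPAD is meant in the sense of this reduction. We do not claim that core-stability of an arbitrary flow can be checked efficiently.

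**Exchange Economies.** The combinatorial part of the reduction also applies to the setting for which the core was first studied.

**Theorem 3.** *There are constants $\varepsilon>0$ and $s$ for which the following problem is PPAD-hard. Given a pure exchange economy, find an allocation such that no coalition of at most $s$ agents can raise every member's utility by more than $\varepsilon$ using its own endowments. This holds for monotone, piecewise-linear concave utilities, with each agent owning and valuing a bounded number of goods.*

### 1.2 Related Work

**Hardness of Core-Stability.** Kintali et al. [KPRST13] proved PPAD-completeness for Scarf's lemma, for explicitly listed balanced games, and for fractional stable paths. In the last problem, each node comes with its own ranking of routes.

The closest work in technique is that of Song, Kulkarni, Shahkar and Ray Chaudhury [SKSC25]. They show that core-stable data exchange is PPAD-hard, even against coalitions of constant size. We take two ideas from them. The individual rationality of an intermediate agent can force what it gives to match what it receives. Suitably spaced linear rewards can then encode priorities.

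More recently, Akrami and Ray Chaudhury [AC26] proved hardness for fair and stable data exchange, and Csáji [Csá26] for integral stable matchings in unimodular hypergraphs. Pyne and Verma [PV26] proved constant-factor hardness for the core with divisible public goods, using the PCP-for-PPAD conjecture, of which a proof has been announced. In all these results the reduction chooses the agents' utilities or preferences. The flow game offers no such choice. Our results use no PCP statement.

**Tools.** We reduce from the Pure-Circuit problem of Deligkas, Fearnley, Hollender and Melissourgos [DFHM24]. Replicating agents to remove their bargaining power goes back to Edgeworth and to Debreu and Scarf [DS63]. The membership proof combines fractional coalitions [Aub79], Eisenberg–Gale weights [EG59], and Diophantine rounding in the style of Frank and Tardos [FT87].

## 2 Technical Overview of the Hardness Proof

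We first encode a circuit as a *link system*, a cardinal version of fractional stable matching. Its players, called *hubs*, divide their capacity among links. Each link pays its two hubs at fixed rates per unit of capacity used. Stability means that every link has a hub that already earns as much as it would by working only for that link.

A hub earns slightly more from its incoming links than from its outgoing ones. A hub that is filled by its inputs therefore shuts off its outputs, and a hub with little input turns them on. This gives a NAND gate. To realize links in a network, we must overcome three obstacles.

**There are no costs.** The intermediary of [SKSC25] refuses a one-sided trade because sharing is costly. We create an *opportunity* cost instead. A *bank* is a large group of nodes, and any two nodes in the same layer of it can earn $1/2$ each by relaying for one another. In a stable flow a bank must therefore earn about half of its capacity. It can relay a unit of outside traffic only if it receives a unit of outside payoff.

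**There are no rates.** We arrange a bank in $k$ layers, so that outside traffic must be relayed $k$ times. The bank then converts $k$ units of income into one unit of delivered traffic. A link is a single commodity with a bank at each endpoint, and each bank uses its income to deliver traffic for one hub. Banks are so large that most of their members earn almost no surplus. They can thus always be recruited into a blocking coalition.

**Payments are optional.** A stable flow might run a link without paying one of its hubs, and so consume less of that hub's capacity than intended. We prevent this with a second bank, which charges a *toll*. It relays the link's traffic only if it is funded by further traffic through the hub. The toll also makes a link ten times as heavy at its head as at its tail, which keeps signals from fading around the cycles of the circuit.

## 3 Existence of Core-Stable Flows and Membership in PPAD

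We first find an approximately stable flow and then round it.

**Lemma 4.** *Given an instance and a rational $\varepsilon\in(0,1]$ in binary, finding an $\varepsilon$-core-stable flow reduces to End-of-Line.*

*Proof.* Represent flows by arc variables, with one commodity for each pair of nodes. Loads and payoffs are linear in these variables. Path decomposition recovers a path flow with the same payoffs and no larger loads. Define the polyhedral cone
$$K=\{(s,f): s\ge0,\ \ \mathrm{load}_i(f)\le c_is_i,\ \ f_{ij}\le d_{ij}\min(s_i,s_j)\ \text{ for all } i,j\}.$$
If $g$ is feasible for $S$, then $(\mathbf 1_S,g)\in K$. If $(s,f)\in K$ and all $s_i\le\sigma$, then $f/\sigma$ is feasible for $N$.

Let $B=\max(1,\max_i c_i)$ and $\mu=\varepsilon/(4nB)$. Let $X$ be the polytope of triples $(s,f,p)$ in which $(s,f)\in K$, all $s_i\le3$, and $p$ is a probability vector on $N$. At a point of $X$, put
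$$\lambda_i=\frac{p_i+\mu}{\pi_i(f)+\varepsilon/2}.$$
We seek a point of $X$ such that, for all $(s',f',p')\in X$,
$$\lambda\cdot\big(\pi(f')-\pi(f)\big)-p\cdot(s'-s)+(p'-p)\cdot s\le\mu/2. \tag{1}$$

This condition has the form $\langle\Phi(\xi),\xi'-\xi\rangle\le\mu/2$. The map $\Phi$ is computable in polynomial time, and its norm and Lipschitz constant on $X$ are at most $2^{\mathrm{poly}}$. Let $\Psi(\xi)$ be the Euclidean projection of $\xi+\Phi(\xi)$ onto $X$, which is computable in polynomial time [KTK79]. The optimality condition for the projection gives
$$\langle\Phi(\xi),\xi'-\xi\rangle\le\|\Psi(\xi)-\xi\|\,\big(\operatorname{diam}X+\|\Phi(\xi)\|\big).$$
So any point that $\Psi$ moves by at most a suitable $2^{-\mathrm{poly}}$ satisfies (1). Finding such a point is in PPAD for polynomial-time computable self-maps of an explicit polytope with Lipschitz constant $2^{\mathrm{poly}}$ [EY10].

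Apply (1) with $(s',f')=(0,0)$ and with $p'$ the $i$th unit vector. This gives
$$s_i\le\lambda\cdot\pi(f)+\mu/2\le1+2n\mu=:\sigma\le2 .$$
Hence $\hat f=f/\sigma$ is feasible for $N$, and $\pi_i(f)-\pi_i(\hat f)=(\sigma-1)\pi_i(\hat f)\le\varepsilon/2$.

Now let $g$ be feasible for a nonempty set $S$. Apply (1) with $(s',f',p')=(s+\mathbf 1_S,f+g,p)$, which lies in $X$. We obtain
$$\lambda\cdot\pi(g)\le\sum_{i\in S}p_i+\mu/2.$$
If $g$ made $S$ $\varepsilon$-block $\hat f$, then $\pi_i(g)\ge\pi_i(f)+\varepsilon/2$ for all $i\in S$. The left side would then be at least $\sum_{i\in S}p_i+\mu$, a contradiction. ∎

**Proof of the reduction in Theorem 2.** Let $V(S)\subseteq\mathbb R^S$ consist of the vectors that are coordinatewise at most the payoff vector of some flow feasible for $S$. It is a downward closed projection of a polyhedron of polynomial size. By the equivalence of vertex and facet complexity [Sch86, Theorem 10.2], we can compute an integer $W\le2^{\mathrm{poly}}$ with the following property. Every $V(S)$ is described by integer inequalities $a\cdot y\le b$ with $a\ge0$, $a\ne0$ and $\|a\|_1\le W$.

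Put $Q=2^{n^2}(4W)^n$ and $\varepsilon=1/(8QW)$. Let $\pi$ be the payoff vector of the flow from Lemma 4. Simultaneous Diophantine approximation [LLL82] finds, in polynomial time, an integer $q$ with $1\le q\le Q$ and an integer vector $m$ with $\|q\pi-m\|_\infty\le1/(4W)$.

Each inequality of $V(N)$ holds at $\pi$, so $a\cdot m\le qb+1/4$. By integrality, $a\cdot m\le qb$. Thus $m/q\in V(N)$, and linear programming yields a feasible flow $f^*$ with $\pi(f^*)\ge m/q$.

Fix a coalition $S$. Since $\pi_S+2\varepsilon\mathbf 1\notin V(S)$, some inequality of $V(S)$ has $a\cdot\pi_S>b-2\varepsilon W$. Therefore
$$a\cdot m_S>qb-2\varepsilon Wq-\tfrac14\ge qb-\tfrac12,$$
and so $a\cdot m_S\ge qb$. No point of $V(S)$ can exceed $m_S/q$ in every coordinate. Hence $f^*$ is core-stable. ∎

## 4 The Complexity of Finding Core-Stable Flows

An instance of Pure-Circuit consists of variables and gates. Each gate involves distinct variables, and each variable is the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to every variable, subject to these rules:

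- **NOT**$(u;v)$: if $u\in\{0,1\}$, then $v=1-u$.
- **NAND**$(u,v;w)$: if $u=0$ or $v=0$, then $w=1$. If $u=v=1$, then $w=0$.
- **PURIFY**$(u;v,w)$: at least one of $v,w$ is in $\{0,1\}$. If $u\in\{0,1\}$, then $v=w=u$.

Finding a solution is PPAD-complete, even if every variable is the input of at most one gate [DFHM24].

### 4.1 From Circuits to Link Systems

Given such a circuit, create a *hub* for each variable, and add directed *links* of types I and II as follows.

- For NOT$(u;v)$, add a type I link $u\to v$.
- For NAND$(u,v;w)$, add type I links $u\to w$ and $v\to w$.
- For PURIFY$(u;v,w)$, add new hubs $u',u''$, a type II link $u\to u''$, and type I links $u\to u'$, $u'\to v$ and $u''\to w$.

Every hub has at most two incoming and at most two outgoing links. Each end $(e,v)$ of a link $e$ has parameters $t_{e,v}$ and $k_{e,v}$, and we set $r_{e,v}=(t_{e,v}+1)(k_{e,v}+1)$:

| End | $t$ | $k$ | $r$ |
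|---|---|---|---|
| head of any link | 19 | 10 | 220 |
| tail of a type I link | 1 | 110 | 222 |
| tail of a type II link | 1 | 220 | 442 |

**Definition 5 (Stable profile).** A *profile* assigns a level $y_e\ge0$ to each link and a payment $z_{e,v}\ge0$ to each end. Let $\Pi_v=\sum_{e\ni v}z_{e,v}$. The profile is *$\eta$-stable* if:

- **(L1)** $z_{e,v}\le y_e/k_{e,v}+\eta$ at every end;
- **(L2)** $\sum_{e\ni v}(t_{e,v}+1)(y_e+z_{e,v})\le1+\eta$ at every hub;
- **(L3)** every link $e$ has an end $v$ with $\Pi_v\ge1/r_{e,v}-\eta$.

**Lemma 6.** *There is an absolute constant $\eta>0$ such that every $\eta$-stable profile yields a solution of the circuit in polynomial time.*

*Proof.* All constants hidden in $O(\eta)$ depend only on the table. We take $\eta$ small enough for the finitely many strict comparisons below. Define
$$x_v=220\sum_{e\text{ into }v}z_{e,v}.$$
Label $v$ with $1$ if $x_v\ge0.99$, with $0$ if $x_v\le1/4$, and with $\bot$ otherwise.

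Write $z_e$ for the payment at the tail of $e$, and put $P_v=\sum_{e\text{ out of }v}z_e$. Then $220\,\Pi_v=x_v+220P_v$. At a head, (L1) gives $20(y_e+z_{e,v})\ge220z_{e,v}-O(\eta)$. From (L1) and (L2) we therefore get
$$x_v+2\sum_{e\text{ out of }v}(y_e+z_e)\le1+O(\eta), \tag{2}$$
$$x_v\le22\sum_{e\text{ into }v}y_e+O(\eta),\qquad\quad y_e\le\tfrac1{20}+O(\eta). \tag{3}$$
At a tail, $y_e\ge110z_e-O(\eta)$. So (2) implies $x_v+222P_v\le1+O(\eta)$.

Suppose that $\Pi_w\ge1/220-\eta$. Then $x_w+220P_w\ge1-O(\eta)$. Comparing with the previous inequality gives $P_w=O(\eta)$ and $x_w\ge1-O(\eta)$, so $w$ has label 1. Condition (L3) thus implies:

$(\ast)$ For every link $e=v\to w$, either $w$ has label 1 or $\Pi_v\ge1/r_{e,v}-\eta$.

We derive three rules.

*(a) If the tail $v$ of a link has label 0, then its head has label 1.* By (L1) and (3), each outgoing link of $v$ has $220z_e\le2y_e+O(\eta)\le0.1+O(\eta)$. Hence $220\,\Pi_v\le0.45+O(\eta)$. Since $0.45<220/442$, the second alternative in $(\ast)$ fails.

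*(b) If the tails of all links into $w$ have label 1, then $w$ has label 0.* By (2), each such link has $y_e\le0.005+O(\eta)$. By (3), $x_w\le0.22+O(\eta)<1/4$.

*(c) In a PURIFY gadget, $u'$ has label 1 or $u''$ has label 0.* Let $e_1=u\to u'$ and $e_2=u\to u''$. These are the only links out of $u$. By (L1),
$$2y_{e_1}\ge220z_{e_1}-O(\eta),\qquad y_{e_2}\ge220z_{e_2}-O(\eta).$$
Substituting into (2) gives $220\,\Pi_u+y_{e_2}\le1+O(\eta)$. If $u'$ does not have label 1, then $(\ast)$ gives $\Pi_u\ge1/222-\eta$. Hence $y_{e_2}\le1/111+O(\eta)$, and (3) gives $x_{u''}\le22/111+O(\eta)<1/4$.

Rules (a) and (b) are exactly the requirements for NOT and NAND. In a PURIFY gadget, they show that a label in $\{0,1\}$ at $u$ is negated twice and so reaches both $v$ and $w$. Rule (c), followed by (b) or (a), shows that $v$ has label 0 or $w$ has label 1. ∎

Fix such an $\eta$, with $\eta\le10^{-3}$ and $1/\eta$ an integer.

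### 4.2 Full Reduction

Set
$$\beta=\frac{\eta}{16},\qquad H=\frac{10^4}{\eta},\qquad M=\frac{H+440}{\beta}+10^4,\qquad\varepsilon=\frac1{2M}.$$
Note that $\varepsilon<\beta/2$, and that $\beta\le1/(8r)$ for every $r$ in the table.

**Nodes.** Every node has capacity 1. Each hub becomes a set of $H$ nodes. Each end $(e,v)$, with parameters $(t,k)$, becomes a *port*: a sequence of $t+k$ *layers* of $M$ nodes each. The first $t$ layers form the port's *toll bank*, and the last $k$ form its *pay bank*. The *depth* of a bank is its number of layers.

Every hub node and every layer node also has five private *sinks*. Sinks do not count as members of a hub, layer or bank.

**Edges.** Each layer is a clique. Consecutive layers of a port are completely joined, and the first layer is completely joined to the port's hub. The two hubs of each link are completely joined. A sink is adjacent only to its owner.

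**Demands.** The following pairs have demand 1, and all others have demand 0.

- *Local pairs:* a node of a bank, and a sink of a different node that lies in the same layer or in the preceding layer of the same bank.
- *Toll pairs of $(e,v)$:* a node of the first toll layer, and a sink of a node of hub $v$.
- *Pay pairs of $(e,v)$:* a node of hub $v$, and a sink of a node of the last pay layer.
- *Link pairs of $e$:* a node of the first pay layer of one port of $e$, and a node of the first pay layer of the other.

The network has linear size, and the numbers of neighbors and positive demands at each node are bounded by a constant.

### 4.3 Mapping from Flows to Profiles

Let $f$ be a feasible flow that no coalition of at most $3\cdot10^5$ nodes $\varepsilon$-blocks, and write $\pi_i=\pi_i(f)$. Let $Y_e$, $T_{e,v}$ and $Z_{e,v}$ be the total flow between link pairs, toll pairs and pay pairs, respectively. Define the profile
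$$y_e=Y_e/H,\qquad z_{e,v}=Z_{e,v}/H.$$
Hub nodes have demands only in pay pairs, so $\Pi_v$ is the average payoff in hub $v$.

A port is attached to the rest of the network only through its hub, and its layers are arranged in series. The following facts therefore hold for every choice of routes.

- A link path meets both of its hubs and every toll layer of both of its ports.
- A pay path meets every layer of its port.
- A toll path meets its hub.

Define the *income* $I$ and the *crossing traffic* $F$ of each bank. For a toll bank, $I=T_{e,v}$ and $F=Y_e+Z_{e,v}$. For a pay bank, $I=Y_e$ and $F=Z_{e,v}$. In both cases $I\le H$, because all income passes through the hub.

All traffic to the five sinks of a node passes through that node. So one of these sinks has payoff at most $1/5$. Fix one, and call it the node's *spare sink*. Call a bank node *modest* if its payoff is at most $1/2+\beta/2$.

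**Lemma 7.** *A bank of depth $D$ satisfies $F\le I/D+2$, and each of its layers has at least $10^4$ modest nodes.*

*Proof.* Two nodes of the same layer can each send $1/2$ through the other to the other's spare sink. This gives payoff $1/2$ to both nodes and to both sinks. Since these four nodes do not $\varepsilon$-block $f$, at most one node per layer has payoff below $1/2-\varepsilon$. Summing over the bank,
$$\sum_i\big(\tfrac12-\pi_i\big)_+\le D\big(\tfrac12+M\varepsilon\big)=D. \tag{4}$$

Let $L$ be the total flow between the bank's local pairs. The total payoff of the bank is $P=L+I$. A local path contains at least two nodes of the bank, an income path at least one, and a crossing path at least $D$. These three kinds of paths belong to different pairs, so
$$DM\ge2L+I+DF=2P-I+DF. \tag{5}$$
By (4), $P\ge DM/2-D$. Substituting into (5) gives $DF\le I+2D$.

Inequality (5) also gives $P-DM/2\le I/2\le H/2$. Together with (4), this yields
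$$\sum_i\big(\pi_i-\tfrac12\big)_+\le H/2+D.$$
Thus at most $(H+2D)/\beta$ nodes of the bank are not modest. As $D\le220$, this number is at most $M-10^4$. ∎

**Lemma 8.** *The profile satisfies (L1) and (L2).*

*Proof.* Lemma 7 for a pay bank says $Z_{e,v}\le Y_e/k+2$. Dividing by $H$ gives (L1).

For a toll bank it says $T_{e,v}\ge t(Y_e+Z_{e,v})-2t$. The port therefore places on its hub a load of at least
$$Y_e+Z_{e,v}+T_{e,v}\ge(t+1)(Y_e+Z_{e,v})-38.$$
A hub has at most four ports, and they belong to different links, so these loads add. The hub's total capacity is $H$, and $152/H\le\eta$. This gives (L2). ∎

### 4.4 From Core-Stability to Stable Profiles

We need one averaging fact.

$(\dagger)$ If $H$ nonnegative numbers have average below $1/r-\eta$, then at least $5000$ of them are at most $1/r-\eta/2$.

Otherwise their sum would be at least $(H-5000)(1/r-\eta/2)\ge H(1/r-\eta)$.

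**Lemma 9.** *The profile satisfies (L3).*

*Proof.* Suppose that $\Pi_v<1/r_{e,v}-\eta$ at both ends of a link $e$. We build a blocking coalition.

To send an amount *evenly* along a sequence of node sets means to split it equally over all paths that take one node from each set in order. To send it *into spare sinks* means to extend each path to the spare sink of its last node. In every use below, consecutive sets are completely joined.

*Step 1: a crew for a bank.* Consider a bank of depth $D$ and a positive integer $m$ with $Dm\le10^4$. An *$m$-crew* consists of a set $C_\ell$ of $(D+1-\ell)m$ modest nodes from each layer $\ell=1,\dots,D$. It exists by Lemma 7.

For each $\ell\ge2$, send $|C_\ell|(1/2+\beta)$ evenly from $C_\ell$ through $C_{\ell-1}$ into spare sinks. These are local pairs. Each sink so used receives at least $1/4$, since $|C_\ell|\ge|C_{\ell-1}|/2$.

Suppose that $C_1$ also receives income $Dm(1/2+\beta)$, and that crossing traffic $F'$ passes through all the sets $C_\ell$, both evenly. Then every crew member has payoff $1/2+\beta$. The load is equal across $C_\ell$ and totals
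$$\big(2(D-\ell)+1\big)\,m\,(1/2+\beta)+F'.$$
This is at most $|C_\ell|$ provided that
$$F'\le m\,(1/2-2D\beta). \tag{6}$$

*Step 2: the members.* Consider either end $(e,v)$, with parameters $t,k,r$. Put
$$m=440/k,\qquad m'=(k+1)m,\qquad h=rm/2 .$$
Here $m\in\{44,4,2\}$, so $h$ is an integer. Also $h\le4840$, $km=440$ and $tm'\le9196$.

Take an $m$-crew in the pay bank and an $m'$-crew in the toll bank. By $(\dagger)$, we can also take $h$ nodes of hub $v$ whose payoffs are at most $1/r-\eta/2=1/r-8\beta$.

*Step 3: the flow.* In addition to the local flows of Step 1, send the following amounts evenly through the chosen nodes.

- Send $Y'=440(1/2+\beta)$ from the first pay layer of one port to the first pay layer of the other, through both toll banks and both hubs.
- At each end, send $Z'=m(1/2-2r\beta)$ from the hub through every layer of the port into spare sinks.
- At each end, send $T'=tm'(1/2+\beta)$ from the first toll layer through the hub into spare sinks.

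*Step 4: feasibility.* The pay crew receives income $Y'=km(1/2+\beta)$, as Step 1 requires. Its crossing traffic $Z'$ satisfies (6) because $r\ge k$.

The toll crew receives the required income $T'$. Since $r=(t+1)(k+1)$, its crossing traffic is
$$Y'+Z'=\frac{m'}2+m\beta(k-2r)\le m'\Big(\frac12-2t\beta\Big),$$
which is (6) again.

The chosen hub nodes share equally a load of
$$Y'+Z'+T'\le\frac{(t+1)m'}2=h.$$
A sink carries no more than its owner, so all capacities are respected. All flow runs between pairs of demand 1, and the unit capacities imply the demand bounds.

*Step 5: everyone gains.* Let $S$ be the set of nodes on the paths used.

- A crew member rises from at most $1/2+\beta/2$ to $1/2+\beta$.
- A chosen hub node rises from at most $1/r-8\beta$ to $Z'/h=1/r-4\beta$.
- A sink in $S$ rises from at most $1/5$ to at least $1/4$. Step 1 covers the sinks of local pairs. The sinks of pay pairs receive $Z'/m\ge1/4$, and those of toll pairs receive $T'/h\ge1/2$.

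Each gain exceeds $\varepsilon$. An $m$-crew of depth $D$ has $mD(D+1)/2$ members. Apart from sinks, the head end therefore contributes $99{,}220$ nodes and the tail end fewer than $50{,}000$. Each of these nodes brings at most one sink, so $|S|<3\cdot10^5$. This contradicts the choice of $f$. ∎

**Proof of Theorem 1.** By Lemmas 8 and 9, the flow $f$ defines an $\eta$-stable profile. Lemma 6 turns it into a solution of the circuit. ∎

Every core-stable flow meets the requirement of Theorem 1, so this also completes the proof of Theorem 2.

## 5 The Core of an Exchange Economy

In an exchange economy we may choose the utilities, so no banks are needed. The remaining task is to let the two ends of a link use the same capacity, although goods are private.

**Proof of Theorem 3.** Keep the link system and the constants $\eta$ and $H$. Create $H$ agents of type $v$ for each hub $v$. For every map $\tau$ that assigns to each link at $v$ one of that link's two hubs, create a good $(v,\tau)$. There are at most 16 such maps. Each agent of type $v$ owns one unit of every good $(v,\tau)$.

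Let $\alpha_{e,v}=r_{e,v}/k_{e,v}$. An agent of type $u$ may run any link $e\ni u$ at any level $\theta\ge0$, gaining $\theta/k_{e,u}$. Doing so consumes $\alpha_{e,v}\theta$ units of good $(v,\tau)$, for each end $v$ of $e$ and each $\tau$ with $\tau(e)=u$. The utility of a bundle is the largest total gain that the bundle supports. This is the value of a linear program of constant size, and it is monotone, concave and piecewise linear.

Take an allocation that meets the requirement of the theorem with $\varepsilon=\eta/4$ and $s=10^4$. Compute optimal levels for every agent, and let $\theta_{e,u}$ be the average level of link $e$ among the agents of type $u$. Set
$$y_e=\max_{u\in e}\theta_{e,u},\qquad z_{e,u}=\theta_{e,u}/k_{e,u}.$$
Then (L1) holds, and $\Pi_u$ is the average utility of type $u$.

At a hub $v$, let $\tau$ select a maximizing end of every link. The supply of good $(v,\tau)$ forces $\sum_{e\ni v}\alpha_{e,v}y_e\le1$. Moreover,
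$$\alpha_{e,v}y_e=(t_{e,v}+1)\Big(y_e+\frac{y_e}{k_{e,v}}\Big)\ge(t_{e,v}+1)(y_e+z_{e,v}).$$
This gives (L2).

Suppose that (L3) fails at a link $e$. For each end $v$, use $(\dagger)$ to choose $220\alpha_{e,v}\in\{4840,444,442\}$ agents of type $v$ with utility at most $1/r_{e,v}-\eta/2$. Let each of the two groups run $e$ at total level 220, shared equally among its members.

Each good $(v,\tau)$ of an end $v$ is consumed by exactly one of the groups. The amount consumed is $220\alpha_{e,v}$, which is what the coalition owns. Every chosen agent of type $v$ gets utility at least $1/(\alpha_{e,v}k_{e,v})=1/r_{e,v}$, a gain of at least $\eta/2$. This is a contradiction. The profile is therefore $\eta$-stable, and Lemma 6 applies. ∎

## 6 Discussion and Conclusion

Side payments determine the complexity of the multicommodity flow game. With them, a core outcome can be found by linear programming [MS05]. Without them, the problem is PPAD-complete, and it stays hard when the input is only a bounded-degree network and a list of pairs that wish to communicate.

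We have not optimized the constants. The error $\varepsilon$ is very small and the coalitions are large, so it remains to determine the best error achievable in polynomial time and the smallest coalition size at which the problem becomes hard. Our banks also rely on many parallel routes, which keep any single relay from having a veto. The reduction therefore says nothing about trees, where we do not know whether the algorithm for spiders can be extended.
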